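# The algebra of quantum field Hamiltonians modulo compact operators, for an arbitrary one-particle algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Georgescu attached to a C\*-algebra $\mathcal O$ of one-particle operators a C\*-algebra $\mathscr F(\mathcal O)$ on Fock space. He embedded its quotient by the compact operators in $\mathcal O\otimes\mathscr F(\mathcal O)$, assuming that $\mathcal O$ is abelian and that its strong closure contains no nonzero finite rank projection. We prove that his conclusion holds if and only if $\mathcal O$ itself contains no nonzero compact operator. We also compute the quotient exactly, treat algebras that do contain compact operators, and remove the assumption of positive mass. As an application we determine the essential spectrum of $d\Gamma(h)+V$ for any one-particle energy $h$ that is bounded below and any limit $V$ of polynomials in the fields, assuming only essential self-adjointness on finite-particle vectors.

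## 1. Introduction

### 1.1 Setting

Let $\mathfrak h$ be an infinite-dimensional complex Hilbert space, with scalar product linear in the second variable. Put $\varepsilon=1$ for bosons and $\varepsilon=-1$ for fermions. Let $\Pi_n$ be the projection of $\mathfrak h^{\otimes n}$ onto the symmetric, respectively antisymmetric, subspace $\mathfrak h_n$.

The Fock space is $\mathscr H=\bigoplus_{n\ge0}\mathfrak h_n$, with vacuum $\Omega$, number operator $N$ and finite-particle subspace $\mathscr H_{\rm fin}$. We write $e_n,e_{\le n},e_{>n}$ for the spectral projections of $N$, and set
$$a^*(u)\psi=\sqrt{n+1}\,\Pi_{n+1}(\psi\otimes u)\quad(\psi\in\mathfrak h_n),\qquad \phi(u)=a(u)+a^*(u).$$
Reversing the tensor factors gives the equivalent convention in which particles are created on the left. Let $\mathrm{Pol}$ be the unital \*-algebra generated by the $\phi(u)$ on $\mathscr H_{\rm fin}$.

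For $A\in B(\mathfrak h)$ let $A^{(n)}$ be $A^{\otimes n}|_{\mathfrak h_n}$, extended by zero to $\mathscr H$. Thus $A^{(0)}=e_0$ and $\Gamma(A)=\sum_nA^{(n)}$. For $n<0$ we put $A^{(n)}=e_n=0$.

Write $\mathcal K=K(\mathfrak h)$ and $\mathscr K=K(\mathscr H)$ for the compact operators. Morphisms are \*-homomorphisms, and tensor products of C\*-algebras are minimal. For a C\*-algebra $\mathcal O\subset B(\mathfrak h)$ define
$$\mathscr F=\mathscr F(\mathcal O)=C^*\big(X\Gamma(A):X\in\mathrm{Pol},\ A\in\mathcal O,\ \|A\|<1\big).$$

### 1.2 Previous results

**Theorem (Georgescu [G, Theorem 1.1]).** *Suppose that $\mathcal O$ is abelian and that its strong closure contains no nonzero finite rank projection. Then there is a unique morphism $\mathscr F\to\mathcal O\otimes\mathscr F$ such that*
$$X\Gamma(A)\longmapsto A\otimes X\Gamma(A),\tag{1}$$
*and its kernel is $\mathscr K$.*

For $\mathcal O=\mathbb C1$ he proved that this morphism is onto [G, Theorem 4.4]. In [G, Remark 11.3] he reports a gap in an earlier proof of a more general statement with a particle number cutoff. The theorem is restated with the same hypotheses by Georgescu and Iftimovici [GI], and I know of no stronger version. Buchholz [B] constructed related particle-removing morphisms for the resolvent algebra.

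Gérard and Panati [GP] point out that the Mourre theory built on this theorem excludes one-particle eigenvalues and their variable-coefficient examples. They prove an HVZ theorem by geometric methods for bosonic Hamiltonians $H=d\Gamma(h)+V$, where $h\ge m>0$ and $V$ is a Wick polynomial with Hilbert–Schmidt kernels. They assume higher order estimates and the existence of a suitable weight operator. Their result [GP, Theorem 7.1] is that $\sigma_{\rm ess}(h)\subset[m_\infty,\infty)$ implies $\sigma_{\rm ess}(H)\subset[\inf\sigma(H)+m_\infty,\infty)$, and that equality in the first inclusion gives equality in the second. For spin-boson type models with general one-particle energy, Dam and Møller [DM] determine the bottom of the essential spectrum and a subset of it.

### 1.3 New results

All statements cover both statistics unless we say otherwise. The first gives the optimal hypothesis in Georgescu's theorem.

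**Theorem A.** *Let $\mathcal O\subset B(\mathfrak h)$ be any C\*-algebra. A morphism $\mathscr F\to\mathcal O\otimes\mathscr F$ satisfying (1) exists if and only if $\mathcal O\cap\mathcal K=\{0\}$. When it exists, its kernel is $\mathscr K$.*

No commutativity, nuclearity, exactness or separability is assumed, and $\mathcal O$ may act irreducibly.

To allow compact operators in $\mathcal O$, let $q:B(\mathfrak h)\to B(\mathfrak h)/\mathcal K$ be the quotient map, and put
$$\mathcal E=\mathcal O+\mathcal K,\qquad\mathcal Q=q(\mathcal O).$$
Call $\mathcal O$ **tame** if, for every C\*-algebra $\mathcal B$, the kernel of $\mathrm{id}\otimes q:\mathcal B\otimes\mathcal E\to\mathcal B\otimes\mathcal Q$ is $\mathcal B\otimes\mathcal K$. This holds if $\mathcal O\cap\mathcal K=\{0\}$, if $\mathcal Q$ is nuclear, or if $\mathcal O$ is exact (Lemma 1). In particular every abelian $\mathcal O$ is tame.

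For a C\*-algebra $\mathcal A$, let $\mathrm{Sym}^k\mathcal A$ be the algebra of permutation invariant elements of $\mathcal A^{\otimes k}$, with $\mathrm{Sym}^0\mathcal A=\mathbb C$. By polarization it is the closed span of the $A^{\otimes k}$, $A\in\mathcal A$. By averaging, $\mathrm{Sym}^k\mathcal A\otimes\mathcal B$ is the fixed point algebra of the permutations in $\mathcal A^{\otimes k}\otimes\mathcal B$.

**Theorem B.** *For every $\mathcal O$ there is a unique morphism $\mathcal P:\mathscr F\to\mathcal Q\otimes\mathscr F$ such that $\mathcal P(X\Gamma(A))=q(A)\otimes X\Gamma(A)$.*

*(i) $\mathcal O$ is tame if and only if $\ker(\mathrm{id}_{\mathcal B}\otimes\mathcal P)=\mathcal B\otimes\mathscr K$ for every C\*-algebra $\mathcal B$. In particular $\ker\mathcal P=\mathscr K$ for tame $\mathcal O$.*

*(ii) If $\mathcal O$ is tame, there are ideals $\mathscr K=\mathscr J_0\subset\mathscr J_1\subset\cdots$ with dense union in $\mathscr F$ such that*
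$$\mathscr J_k/\mathscr J_{k-1}\cong\mathrm{Sym}^k\mathcal Q\otimes\mathscr K .$$

*(iii) If $\mathcal O$ is tame, $\mathcal P$ induces an isomorphism*
$$\mathscr F/\mathscr K\;\cong\;\{Y\in\mathcal Q\otimes\mathscr F:\ (\mathrm{id}\otimes\mathcal P)Y\in\mathrm{Sym}^2\mathcal Q\otimes\mathscr F\}.$$

*(iv) For separable $\mathfrak h$ there is a finitely generated $\mathcal O$ such that $\ker\mathcal P$ contains a projection of infinite rank. The same is then true for $\mathcal O=B(\mathfrak h)$.*

The condition $\|A\|<1$ in the definition of $\mathscr F$ expresses positivity of the mass, since $e^{-d\Gamma(h)}=\Gamma(e^{-h})$. To remove it we need bounded functions of the fields.

For fermions let $\mathscr W$ be the C\*-algebra generated by the $\phi(u)$. For bosons put $W(u)=e^{i\phi(u)}$, and let $\mathscr W$ be the C\*-algebra generated by the operators $W(\mu)=\int W(u)\,d\mu(u)$, where $\mu$ is a complex Borel measure on a norm compact subset of $\mathfrak h$. It contains the Weyl algebra and the resolvent algebra. Set
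$$\mathscr G=C^*\big(S\Gamma(A):S\in\mathscr W,\ A\in\mathcal O,\ \|A\|\le1\big).$$

**Theorem C.** *$\mathscr F$ is an ideal of $\mathscr G$, and $\mathcal P$ extends to a morphism $\mathscr G\to\mathcal Q\otimes\mathscr G$ with $\mathcal P(S\Gamma(A))=q(A)\otimes S\Gamma(A)$. For bosons, its kernel is $\mathscr K$ if and only if $\mathcal O\cap\mathcal K=\{0\}$. For fermions, its kernel is $\mathscr K$ for every tame $\mathcal O$.*

For example, let $S\in\mathscr W$ and let $U$ be unitary on $\mathfrak h$. For bosons, assume that $U$ has no discrete spectrum. Theorem C with $\mathcal O=C^*(U)$ gives
$$\sigma_{\rm ess}(S\Gamma(U))=\sigma_{\rm ess}(U)\cdot\sigma(S\Gamma(U)).$$

For the last result, call a linear map $V:\mathscr H_{\rm fin}\to\mathscr H$ a **generalized polynomial** if there are $X_j\in\mathrm{Pol}$ with $\|(V-X_j)e_n\|\to0$ for each $n$. Wick polynomials with compact kernels are examples. For a bounded operator $R$ from $\mathscr H$ to any Hilbert space put
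$$|R|_\infty=\lim_{n\to\infty}\|Re_{>n}\|.$$
If $H$ is self-adjoint on $\mathscr H$, then $\{f\in C_0(\mathbb R):|f(H)|_\infty=0\}$ is a closed ideal. Let $\sigma_\infty(H)$ be its common zero set. These are the energies at which the particle number can escape to infinity. The set is empty if $D(|H|^r)\subset D(N^\delta)$ for some $r,\delta>0$.

**Theorem D.** *Let $h$ be self-adjoint and bounded below on $\mathfrak h$, and let $V$ be a symmetric generalized polynomial. Suppose that $d\Gamma(h)+V$ is essentially self-adjoint on $D(d\Gamma(h))\cap\mathscr H_{\rm fin}$, with closure $H$. Then*
$$\sigma_{\rm ess}(H)=\overline{\sigma_{\rm ess}(h)+\sigma(H)}\ \cup\ \sigma_\infty(H).$$
*With $\mathcal O=\{f(h):f\in C_0(\mathbb R)\}$, the resolvent of $H$ belongs to $\mathscr F(\mathcal O)$ if and only if $\sigma_\infty(H)=\emptyset$.*

This needs no weight operator, higher order estimate, mass gap or lower bound on $H$. The set $\sigma_{\rm ess}(h)$ may have any shape.

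**Origin of the methods.** The construction in §3 develops Skandalis's observation, recorded in [G, Remarks 4.5 and 5.8], that $\mathcal P$ can be computed by creating a particle in a weakly vanishing state. We combine it with Calkin's representation [C]. The example in §6 adapts Wassermann's use of property (T) [W]. The right ideal argument in §8 is an instance of the local–global principle of Pierrot and of Kaad and Lesch [KL].

## 2. Preliminaries

**Lemma 1.** *$\mathcal O$ is tame if (a) $\mathcal O\cap\mathcal K=\{0\}$, or (b) $\mathcal Q$ is nuclear, or (c) $\mathcal O$ is exact.*

*Proof.* (a) Let $s:\mathcal Q\to\mathcal O$ be the inverse of $q|_{\mathcal O}$. Then $Y-(\mathrm{id}\otimes sq)Y\in\mathcal B\otimes\mathcal K$ for elementary tensors $Y$, hence for all $Y\in\mathcal B\otimes\mathcal E$.

(b) The quotient $(\mathcal B\otimes\mathcal E)/(\mathcal B\otimes\mathcal K)$ is the completion of the algebraic tensor product of $\mathcal B$ and $\mathcal Q$ in some C\*-norm [BO, §3.7]. By nuclearity this is the minimal norm.

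(c) Exact algebras are locally reflexive. For a locally reflexive algebra $\mathcal O$ with an ideal $\mathcal I$, the kernel of $\mathcal B\otimes\mathcal O\to\mathcal B\otimes(\mathcal O/\mathcal I)$ is $\mathcal B\otimes\mathcal I$. These are theorems of Kirchberg and of Effros and Haagerup; see [BO, Chapter 9]. Take $\mathcal I=\mathcal O\cap\mathcal K$ and use $\mathcal B\otimes\mathcal E=\mathcal B\otimes\mathcal O+\mathcal B\otimes\mathcal K$. ∎

Let $\mathscr F_0$ be the linear span of the bounded operators $XA^{(k)}X'$ with $X,X'\in\mathrm{Pol}$, $A\in\mathcal O$ and $k\ge0$. Let $r_n:\mathrm{Sym}^n\mathcal E\to B(\mathfrak h_n)\subset B(\mathscr H)$ be the morphism given by restriction to $\mathfrak h_n$.

**Lemma 2.**

*(a) $\mathscr F_0$ is a dense \*-subalgebra of $\mathscr F$. It is stable under left and right multiplication by $\mathrm{Pol}$, by the $e_n$, and by $\Gamma(A)$ for $A\in\mathcal O$.*

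*(b) $\mathscr K\subset\mathscr F$, and $|T|_\infty=0$ for all $T\in\mathscr F$.*

*(c) $r_n(\mathrm{Sym}^n\mathcal E)=e_n\mathscr Fe_n$.*

*Proof.* (a) We have $a(u)a^*(v)-\varepsilon a^*(v)a(u)=\langle u,v\rangle$ and
$$A^{(n)}a^*(u)=a^*(Au)A^{(n-1)},\qquad a(u)A^{(n)}=A^{(n-1)}a(A^*u).$$
These relations show that $\mathscr F_0$ is spanned by the monomials
$$a^*(u_1)\cdots a^*(u_l)\,A^{(j)}\,a(v_1)\cdots a(v_m).\tag{2}$$
For $B\in\mathcal O$, left multiplication by $B^{(n)}$ kills (2) unless $n=l+j$. In that case it replaces each $u_i$ by $Bu_i$ and $A$ by $BA$. The same holds for $e_n=1^{(n)}$. Since $\mathscr F_0$ is self-adjoint, it is a \*-algebra with the stated stability properties.

For $\|A\|<1$ the series $X\Gamma(A)=\sum_kXA^{(k)}$ converges in norm, because $\|Xe_k\|$ grows at most polynomially. Hence $\mathscr F\subset\overline{\mathscr F_0}$.

Conversely, $XA^{(k)}$ is a Taylor coefficient at $0$ of $z\mapsto X\Gamma(zA)$, so it lies in $\mathscr F$. Every $A\in\mathcal O$ factors as $A_1A_2^*$ with $A_1,A_2\in\mathcal O$: if $A=U|A|$ is the polar decomposition, take $A_1=U|A|^{1/2}$ and $A_2=|A|^{1/2}$. Therefore
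$$XA^{(k)}X'=(XA_1^{(k)})(X'^*A_2^{(k)})^*\in\mathscr F.$$

(b) The operators $Xe_0X'=|X\Omega\rangle\langle X'^*\Omega|$ span a dense subspace of $\mathscr K$. Each $T\in\mathscr F_0$ satisfies $Te_{>n}=0$ for large $n$.

(c) The space $e_n\mathscr F_0e_n$ is spanned by the monomials (2) with $l=m=n-j$. These are exactly the operators
$$\frac{n!}{j!}\,\Pi_n\big(A^{\otimes j}\otimes\kappa_1\otimes\cdots\otimes\kappa_{n-j}\big)\Pi_n,$$
where the $\kappa_i$ have rank at most one. For $D\in\mathcal E^{\otimes n}$, the operator $\Pi_nD\Pi_n$ is $r_n$ applied to the average of $D$ over permutations. By polarization and $\mathcal E=\mathcal O+\mathcal K$, the averages of the tensors above span a dense subspace of $\mathrm{Sym}^n\mathcal E$. The claim follows because a morphism has closed range. ∎

**Lemma 3.**

*(a) The generators of $\mathscr W$ are generalized polynomials.*

*(b) $|e_mS|_\infty=0$ for all $S\in\mathscr W$ and all $m$. For bosons, $\|e_{\le m}W(u)e_{>n}\|\to0$ as $n\to\infty$, uniformly for $u$ in bounded sets.*

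*(c) $\mathscr F$ is an ideal of $\mathscr G$, and $Te_n\in\mathscr F$ for all $T\in\mathscr G$ and all $n$.*

*Proof.* For fermions (a) is trivial. For bosons,
$$\|\phi(u)^le_{\le m}\|\le(2\|u\|)^l\sqrt{(m+1)\cdots(m+l)}\le\big(2\|u\|\sqrt{m+1}\big)^l\sqrt{l!}.$$
So the exponential series for $W(u)e_{\le m}$ converges in norm, uniformly on bounded sets. This gives the second assertion of (b), by taking adjoints. It also shows that $u\mapsto W(u)e_{\le m}$ is norm continuous. Approximating $W(\mu)e_{\le m}$ by Riemann sums and truncating the series proves (a).

The generators of $\mathscr W$ form a self-adjoint set. By (a) and Lemma 2, every $S\in\mathscr W$ is therefore a multiplier of $\mathscr F(\mathcal O)$, for every $\mathcal O$. Taking $\mathcal O=\mathbb C1$ gives $e_mS\in\mathscr F(\mathbb C1)$, and hence the first assertion of (b).

It follows that the elements of $\mathscr G$ are multipliers of $\mathscr F$. The inclusion $\mathscr F\subset\mathscr G$ is clear for fermions. For bosons let $\mathscr G_0$ be the closed span of the generators $S\Gamma(A)$. It is a left $\mathscr W$-module and contains each $A^{(k)}$, $A\in\mathcal O$. If $T\in\mathscr G_0\cap\mathscr F_0$, then $i\phi(u)T$ is the norm derivative of $W(tu)T$ at $t=0$, so it also lies in $\mathscr G_0\cap\mathscr F_0$. Thus all $XA^{(k)}$ lie in $\mathscr G_0$, and $\mathscr F\subset\mathscr G$.

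Finally, for a generator $T=S\Gamma(A)$ we have $Te_n=SA^{(n)}\in\mathscr F$. By (b), also
$$T^*e_n=\lim_m\Gamma(A^*)e_{\le m}S^*e_n\in\mathscr F.$$
Since $\mathscr F$ is an ideal, the property passes to words in the generators and their adjoints, and so to $\mathscr G$. ∎

## 3. Construction of $\mathcal P$

Fix an ultrafilter $\mathcal U$ on the directed set of finite rank projections $p$ of $\mathfrak h$ that contains all tails. We denote ultrapowers of Hilbert spaces and of operators by a superscript $\mathcal U$.

Let $\mathfrak k\subset\mathfrak h^{\mathcal U}$ be the orthogonal complement of the constant families. It consists of the classes $[f_p]$ of bounded families with weak limit $0$ along $\mathcal U$. The representation $A\mapsto A^{\mathcal U}|_{\mathfrak k}$ of $B(\mathfrak h)$ kills $\mathcal K$. If $A$ is not compact, we can choose unit vectors $f_p\perp p\mathfrak h$ with $\inf_p\|Af_p\|>0$. So the kernel is exactly $\mathcal K$, and we identify $q(A)$ with $A^{\mathcal U}|_{\mathfrak k}$. Then $\mathcal Q\otimes\mathscr G$ acts faithfully on $\mathfrak k\otimes\mathscr H$.

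Define creation operators on the left by
$$b^*(f)\psi=\sqrt{n+1}\,\Pi_{n+1}(f\otimes\psi)=a^*(f)\varepsilon^N\psi\qquad(\psi\in\mathfrak h_n).$$
On $\mathscr H_{\rm fin}$ they satisfy, with ordinary commutators for both statistics,
$$[a^*(u),b^*(f)]=0,\qquad[a(u),b^*(f)]=\langle u,f\rangle\varepsilon^N,\qquad\Gamma(A)b^*(f)=b^*(Af)\Gamma(A).\tag{3}$$
Moreover,
$$\langle b^*(f)\psi,b^*(g)\chi\rangle=\langle f,g\rangle\langle\psi,\chi\rangle+\varepsilon\langle b(g)\psi,b(f)\chi\rangle .$$

If $[f_p]\in\mathfrak k$ and $\psi\in\mathfrak h_n$, then $\lim_{\mathcal U}\|b(f_p)\psi\|=0$. This is clear for $\psi=\Pi_n(u_1\otimes\cdots\otimes u_n)$, and follows in general from $\|b(f)e_n\|\le\sqrt n\,\|f\|$. Consequently
$$Z([f_p]\otimes\psi)=[b^*(f_p)\psi]\qquad(\psi\in\mathscr H_{\rm fin})$$
extends to an isometry $Z:\mathfrak k\otimes\mathscr H\to\mathscr H^{\mathcal U}$.

Since $\lim_{\mathcal U}\langle u,f_p\rangle=0$, the relations (3) give
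$$\Gamma(A)^{\mathcal U}Z=Z\big(q(A)\otimes\Gamma(A)\big),\qquad(Xe_n)^{\mathcal U}Z=Z(1\otimes Xe_{n-1})$$
for all contractions $A$ and all $X\in\mathrm{Pol}$. The second identity extends by norm continuity to generalized polynomials. By Lemma 3(a), $S^{\mathcal U}Z=Z(1\otimes S)$ for the generators $S$ of $\mathscr W$, hence for all $S\in\mathscr W$.

Let $\mathscr M$ be the C\*-algebra of those $T\in B(\mathscr H)$ for which $T^{\mathcal U}$ commutes with $ZZ^*$. On $\mathscr M$ the map
$$\mathcal P(T)=Z^*T^{\mathcal U}Z$$
is a morphism. The identities above show that $\mathscr M$ contains $\mathscr W$, the $e_n$, and $\Gamma(A)$ for every contraction $A$. It also contains $Xe_n$, since $(Xe_n)^*=e_n\cdot X^*e_{\le m}$ for large $m$. We obtain
$$\mathcal P(e_n)=1\otimes e_{n-1},\qquad\mathcal P(XA^{(n)}X')=q(A)\otimes XA^{(n-1)}X'\quad(A\in B(\mathfrak h)),\tag{4}$$
and $\mathcal P(S\Gamma(A))=q(A)\otimes S\Gamma(A)$.

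Summing (4) over $n$ gives the formula in Theorem B. Thus $\mathcal P$ maps $\mathscr F$ into $\mathcal Q\otimes\mathscr F$ and $\mathscr G$ into $\mathcal Q\otimes\mathscr G$. This proves the existence statements in Theorems B and C. Uniqueness holds because the values on generators are prescribed.

## 4. The kernel

We have $\mathrm{Sym}^n\mathcal E\subset\mathcal E\otimes\mathrm{Sym}^{n-1}\mathcal E$. Applying (4) to the elements $A^{\otimes n}$ shows that
$$\mathcal P\circ r_n=q\otimes r_{n-1}\quad\text{on }\mathrm{Sym}^n\mathcal E\qquad(n\ge1).\tag{5}$$

**Proof of Theorem B(i).** By (4) with $n=0$, $\mathcal P$ kills $\mathscr K$.

Suppose that $\mathcal O$ is tame, and let $T\in\mathcal B\otimes\mathscr F$ satisfy $(\mathrm{id}\otimes\mathcal P)T=0$. We have $T=\lim_nT(1\otimes e_{\le n})$, and $\mathcal B\otimes\mathscr K$ is a closed ideal. It therefore suffices to show that
$$T_n=(1\otimes e_n)T^*T(1\otimes e_n)$$
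lies in $\mathcal B\otimes\mathscr K$ for each $n$. This is clear for $n=0$, so let $n\ge1$.

By Lemma 2(c), $T_n=(\mathrm{id}\otimes r_n)D$ for some $D\in\mathcal B\otimes\mathrm{Sym}^n\mathcal E$. Put
$$D'=(\mathrm{id}_{\mathcal B}\otimes\mathrm{id}_{\mathcal E}\otimes r_{n-1})D\in\mathcal B\otimes\mathcal E\otimes\mathscr F.$$
By (5), $(\mathrm{id}\otimes q\otimes\mathrm{id})D'=(\mathrm{id}\otimes\mathcal P)T_n=0$. Tameness, applied with the coefficient algebra $\mathcal B\otimes\mathscr F$, gives $D'\in\mathcal B\otimes\mathcal K\otimes\mathscr F$.

Represent $\mathcal B$ faithfully on a Hilbert space $L$. Then $D'$ is the restriction of $D$ to $L\otimes\mathfrak h\otimes\mathfrak h_{n-1}$, and $T_n$ is its further restriction to $L\otimes\mathfrak h_n$. For a finite rank projection $p$, let $p_i$ denote $p$ acting on the $i$-th copy of $\mathfrak h$ in $L\otimes\mathfrak h^{\otimes n}$. As $p$ increases to $1$,
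$$\|(1-p_1)T_n\|\le\|(1-p_1)D'\|\to0.$$
The range of $T_n$ consists of symmetric or antisymmetric tensors, so $\|(1-p_i)T_n\|$ does not depend on $i$. Hence
$$\|T_n-(1\otimes p^{(n)})T_n\|=\|(1-p_1\cdots p_n)T_n\|\le n\|(1-p_1)T_n\|\to0.$$
Since $p^{(n)}$ has finite rank, $(1\otimes p^{(n)})T_n\in\mathcal B\otimes\mathscr K$. Therefore $T_n\in\mathcal B\otimes\mathscr K$.

Conversely, assume the kernel condition, and let $D\in\mathcal B\otimes\mathcal E$ satisfy $(\mathrm{id}\otimes q)D=0$. By (5) with $n=1$, the element $(\mathrm{id}\otimes r_1)D$ is killed by $\mathrm{id}\otimes\mathcal P$, so it lies in $\mathcal B\otimes\mathscr K$. Compressing by $1\otimes e_1$ gives $D\in\mathcal B\otimes\mathcal K$. ∎

**Proof of Theorem A.** If $\mathcal O\cap\mathcal K=\{0\}$, then $q$ identifies $\mathcal O$ with $\mathcal Q$, and $\mathcal O$ is tame. So $\mathcal P$ satisfies (1) and has kernel $\mathscr K$.

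Otherwise $\mathcal O$ contains a nonzero finite rank projection $p$. Suppose that a morphism $\mathcal P'$ satisfies (1). Comparing Taylor coefficients in $\mathcal P'(\Gamma(zp))=zp\otimes\Gamma(zp)$ gives
$$\mathcal P'(e_0)=0,\qquad\mathcal P'(p^{(1)})=p\otimes e_0\ne0.$$
Both $e_0$ and $p^{(1)}$ are nonzero elements of the simple algebra $\mathscr K$. This is a contradiction. ∎

## 5. The ideals and the range

In this section $\mathcal O$ is tame. Define morphisms $\mathcal P^k:\mathscr F\to\mathcal Q^{\otimes k}\otimes\mathscr F$ by $\mathcal P^0=\mathrm{id}$ and $\mathcal P^{k+1}=(\mathrm{id}\otimes\mathcal P)\mathcal P^k$. By (4),
$$\mathcal P^k(XA^{(n)}X')=q(A)^{\otimes k}\otimes XA^{(n-k)}X',\qquad\mathcal P^k(Te_n)=\mathcal P^k(T)(1\otimes e_{n-k}).\tag{6}$$
In particular $\mathcal P^k(\mathscr F)\subset\mathrm{Sym}^k\mathcal Q\otimes\mathscr F$, and $\mathcal P^{k+1}=(\mathrm{id}_{\mathcal Q}\otimes\mathcal P^k)\mathcal P$.

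**Proof of Theorem B(ii).** Put $\mathscr J_k=\ker\mathcal P^{k+1}$. These ideals increase, $\mathscr J_0=\mathscr K$, and their union contains $\mathscr F_0$.

Part (i) with $\mathcal B=\mathrm{Sym}^k\mathcal Q$ gives $\mathcal P^k(\mathscr J_k)\subset\mathrm{Sym}^k\mathcal Q\otimes\mathscr K$. On the other hand, $XA^{(k)}X'\in\mathscr J_k$, and the images $q(A)^{\otimes k}\otimes Xe_0X'$ span a dense subspace. Therefore
$$\mathcal P^k(\mathscr J_k)=\mathrm{Sym}^k\mathcal Q\otimes\mathscr K.\tag{7}$$
Since $\ker\mathcal P^k=\mathscr J_{k-1}$, this proves (ii). ∎

**Proof of Theorem B(iii).** Let $\mathscr R$ be the right-hand side in (iii). By (6), $\mathcal P(\mathscr F)\subset\mathscr R$.

Each $Y\in\mathscr R$ is the norm limit of the elements $Y(1\otimes e_{\le n})$. By (6), these lie in $\mathscr R$ and are killed by $\mathrm{id}\otimes\mathcal P^{n+1}$. Since $\mathcal P(\mathscr F)$ is closed, it suffices to prove the following for every $k\ge0$:

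*If $Y\in\mathscr R$ and $(\mathrm{id}\otimes\mathcal P^k)Y=0$, then $Y\in\mathcal P(\mathscr F)$.*

This is trivial for $k=0$. Assume it for $k$, and let $Y\in\mathscr R$ satisfy $(\mathrm{id}\otimes\mathcal P^{k+1})Y=0$. By part (i),
$$Y'=(\mathrm{id}\otimes\mathcal P^k)Y\in\mathcal Q^{\otimes(k+1)}\otimes\mathscr K.$$
By (6), $Y'$ is invariant under permutations of the factors $2,\dots,k+1$. If $k\ge1$, it is also invariant under the exchange of factors $1$ and $2$, because $Y\in\mathscr R$ and
$$Y'=(\mathrm{id}\otimes\mathrm{id}\otimes\mathcal P^{k-1})(\mathrm{id}\otimes\mathcal P)Y.$$
These permutations generate the symmetric group, so $Y'\in\mathrm{Sym}^{k+1}\mathcal Q\otimes\mathscr K$.

By (7), $Y'=\mathcal P^{k+1}(T)$ for some $T\in\mathscr F$. Then $Y-\mathcal P(T)$ lies in $\mathscr R$ and is killed by $\mathrm{id}\otimes\mathcal P^k$. The induction hypothesis gives $Y\in\mathcal P(\mathscr F)$. ∎

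**Corollary 4.** *If $\mathcal O\cap\mathcal K=\{0\}$, then $K_*(\mathscr F)\cong\bigoplus_{k\ge0}K_*(\mathrm{Sym}^k\mathcal O)$.*

*Proof.* The morphism $r_k$ maps $\mathrm{Sym}^k\mathcal O$ into $\mathscr J_k$. By (6), $\mathcal P^kr_k$ is the corner embedding $D\mapsto D\otimes e_0$, which is an isomorphism on K-theory. So the six-term sequence of $\mathscr J_{k-1}\subset\mathscr J_k$ splits, and
$$K_*(\mathscr J_k)\cong K_*(\mathscr J_{k-1})\oplus K_*(\mathrm{Sym}^k\mathcal O).$$
Now pass to the inductive limit. ∎

## 6. A counterexample without tameness

**Proof of Theorem B(iv).** Let $G=SL_3(\mathbb Z)$, with a finite symmetric generating set $\Lambda$. For a unitary representation $\rho$ put $M_\rho=|\Lambda|^{-1}\sum_{g\in\Lambda}\rho(g)$.

Since $G$ has property (T) [BHV], there is $\delta\in(0,1)$ such that $\sigma(M_\rho)\subset[-1,1-\delta]\cup\{1\}$ for every $\rho$. Choose a continuous function $\chi$ that vanishes on $[-1,1-\delta]$ and has $\chi(1)=1$. Then $\chi(M_\rho)$ is the projection onto the invariant vectors of $\rho$.

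The group $G$ has arbitrarily large finite quotients. It therefore has a sequence $\pi_j$ of pairwise inequivalent finite-dimensional irreducible unitary representations. Realize $\pi=\bigoplus_j(\pi_j\oplus\bar\pi_j)$ on $\mathfrak h$, and put
$$\mathcal O=C^*(\pi(G)),\qquad E=\chi\Big(|\Lambda|^{-1}\sum_{g\in\Lambda}\pi(g)^{(2)}\Big)\in\mathscr F.$$
Then $E$ is the projection onto the invariant vectors in $\mathfrak h_2$. For both statistics, $\mathfrak h_2$ contains a copy of $\bigoplus_j\pi_j\otimes\bar\pi_j$. So $E$ has infinite rank.

By (4), $\mathcal P(E)$ is supported on $\mathfrak k\otimes\mathfrak h_1$, where it equals
$$\chi\Big(|\Lambda|^{-1}\sum_{g\in\Lambda}q(\pi(g))\otimes\pi(g)\Big).$$
This operator is block diagonal for the decomposition of the second factor into the summands $\tau=\pi_j,\bar\pi_j$. The block of $\tau$ is $(q\otimes\mathrm{id})\big(\chi(M_{\pi\otimes\tau})\big)$.

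Every irreducible representation occurs at most twice in $\pi$. By Schur's lemma, $\chi(M_{\pi\otimes\tau})$ has rank at most two, so $q\otimes\mathrm{id}$ kills it. Every block vanishes, and $\mathcal P(E)=0$. ∎

## 7. Zero mass: proof of Theorem C

By Lemma 3 and §3, only the statements about the kernel remain. We shall show that an element of the kernel is small on states with many particles, and hence lies in $\mathscr F$.

Define $J:\mathscr H\to\mathfrak h\otimes\mathscr H$ by $J\Omega=0$ and by the inclusions $\mathfrak h_n\subset\mathfrak h\otimes\mathfrak h_{n-1}$. Then $J^*J=1-e_0$, and
$$(\langle f|\otimes1)Je_n=n^{-1/2}\,b(f)e_n\qquad(n\ge1).\tag{8}$$

Call a pair $(T,Y)\in B(\mathscr H)\oplus B(\mathfrak h\otimes\mathscr H)$ **matched** if
$$|e_mT|_\infty=0\ \text{ for all }m,\qquad\text{and}\qquad|JT-YJ|_\infty=0.$$
For any bounded $R$ we have
$$\|RTe_{>n}\|\le\|Re_{>m}\|\,\|T\|+\|R\|\,\|e_{\le m}Te_{>n}\|.\tag{9}$$
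So $|R|_\infty=0$ implies $|RT|_\infty=0$ whenever $T$ is the first member of a matched pair. Together with the identity
$$JTT'-YY'J=(JT-YJ)T'+Y(JT'-Y'J),$$
this shows that the matched pairs form a norm closed algebra. It contains $(\Gamma(A),A\otimes\Gamma(A))$ for every contraction $A$, since $J\Gamma(A)=(A\otimes\Gamma(A))J$.

**Lemma 5.** *The pair $(S,1\otimes S)$ is matched for every $S\in\mathscr W$.*

*Proof.* The first condition is Lemma 3(b). It suffices to check the second on generators. For $\psi\in\mathfrak h_n$, (8) and the adjoints of the relations (3) give
$$\sqrt{n+1}\,Ja^*(u)\psi=\sqrt n\,(1\otimes a^*(u))J\psi+\varepsilon^nu\otimes\psi,$$
$$\sqrt{n-1}\,Ja(u)\psi=\sqrt n\,(1\otimes a(u))J\psi\qquad(n\ge1).$$
Both $(1\otimes a^*(u))J\psi$ and $Ja(u)\psi$ have norm at most $\sqrt n\,\|u\|\|\psi\|$. Using $1-\sqrt t\le1-t$ on $[0,1]$, we obtain for $a^\#=a$ or $a^*$
$$\big\|\big(Ja^\#(u)-(1\otimes a^\#(u))J\big)e_n\big\|\le2\|u\|(n+1)^{-1/2}.$$
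Each of these two operators maps different sectors $\mathfrak h_n$ into orthogonal subspaces. Hence $C(u)=J\phi(u)-(1\otimes\phi(u))J$ extends to a bounded operator, with
$$\|C(u)\|\le4\|u\|,\qquad\|C(u)e_{>m}\|\le4\|u\|(m+1)^{-1/2}.\tag{10}$$
This proves the lemma for fermions.

For bosons, $\mathscr H_{\rm fin}$ is a core for $\phi(u)$. So $J$ maps $D(\phi(u))$ into $D(1\otimes\phi(u))$, and the formula defining $C(u)$ holds there. Duhamel's formula gives, in the strong sense,
$$JW(u)-(1\otimes W(u))J=i\int_0^1\big(1\otimes W((1-t)u)\big)\,C(u)\,W(tu)\,dt.$$
By (9) and (10),
$$\big\|\big(JW(u)-(1\otimes W(u))J\big)e_{>n}\big\|\le4\|u\|\Big((m+1)^{-1/2}+\sup_{0\le t\le1}\|e_{\le m}W(tu)e_{>n}\|\Big).$$
Let $n\to\infty$ and then $m\to\infty$. By Lemma 3(b), the left side tends to zero uniformly for $u$ in bounded sets. Integrating against $\mu$ proves the claim for $W(\mu)$. ∎

**End of the proof of Theorem C.** Let $\mathscr D\subset\mathscr G\oplus(\mathcal O\otimes\mathscr G)$ be the C\*-algebra generated by the pairs
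$$\big(S\Gamma(A),\,A\otimes S\Gamma(A)\big),\qquad S\in\mathscr W,\ A\in\mathcal O,\ \|A\|\le1.$$
These pairs and their adjoints are products of matched pairs, so every element of $\mathscr D$ is matched. The first coordinate maps $\mathscr D$ onto $\mathscr G$. Every $(T,Y)\in\mathscr D$ satisfies $(q\otimes\mathrm{id})Y=\mathcal P(T)$, since the generators do.

Let $T\in\mathscr G$ with $\mathcal P(T)=0$, and choose $Y$ with $(T,Y)\in\mathscr D$. We claim that $|YJ|_\infty=0$ in the two cases of the theorem.

- If $\mathcal O\cap\mathcal K=\{0\}$, then $q\otimes\mathrm{id}$ is injective on $\mathcal O\otimes\mathscr G$. So $Y=0$.
- For fermions and tame $\mathcal O$, we have $Y\in\mathcal K\otimes\mathscr G$. Since $\|b(f)\|=\|f\|$ for fermions, (8) gives
$$\|(|g\rangle\langle f|\otimes R)Je_{>n}\|\le(n+1)^{-1/2}\|f\|\,\|g\|\,\|R\|.$$
The claim follows by linearity and density.

In both cases $|JT|_\infty=0$. Since $T=J^*JT+e_0T$, we get $|T|_\infty=0$. Thus $T=\lim_nTe_{\le n}$, and $T\in\mathscr F$ by Lemma 3(c). Theorem B(i) now gives $T\in\mathscr K$.

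Finally, suppose the statistics is bosonic and $\mathcal O\cap\mathcal K\ne\{0\}$. Take a nonzero finite rank projection $p\in\mathcal O$. Then $\Gamma(p)\in\mathscr G$ is a projection of infinite rank, and $\mathcal P(\Gamma(p))=q(p)\otimes\Gamma(p)=0$. ∎

## 8. The essential spectrum: proof of Theorem D

Put $H_0=d\Gamma(h)$, $\Sigma=\sigma_{\rm ess}(h)$ and $\mathcal O=\{f(h):f\in C_0(\mathbb R)\}$. Then $\mathcal Q=C_0(\Sigma)$, so $\mathcal O$ is tame. For $k\ge0$ and $x\in\Sigma^k$, define a representation of $\mathscr F$ on $\mathscr H$ by
$$\pi_x=(\mathrm{ev}_x\otimes\mathrm{id})\mathcal P^k,$$
and write $s=x_1+\dots+x_k$. For $k=0$ this is the identity representation, and $s=0$. By (7), the range of $\pi_x$ contains $\mathscr K$.

**Step 1. Every irreducible representation $\pi$ of $\mathscr F$ is equivalent to some $\pi_x$.**

Let $k$ be minimal with $\pi(\mathscr J_k)\ne0$. Then $\pi|_{\mathscr J_k}$ is irreducible and factors through
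$$\mathscr J_k/\mathscr J_{k-1}\cong C_0(\Sigma^k/\mathfrak S_k)\otimes\mathscr K,$$
where $\mathfrak S_k$ is the symmetric group and $\mathscr J_{-1}=0$. So it is equivalent to $\pi_x|_{\mathscr J_k}$ for some $x\in\Sigma^k$. A nondegenerate representation of an ideal has a unique extension, which proves the claim.

**Step 2. For $f\in C_0(\mathbb R)$ and $T\in\mathscr F$,**
$$f(H)T\in\mathscr F\qquad\text{and}\qquad\pi_x(f(H)T)=f(H+s)\pi_x(T).\tag{11}$$

For $t>0$ the operator $e^{-tH_0}e_n=(e^{-th})^{(n)}$ lies in $\mathscr F$ and is norm differentiable in $t$. By (6), its image under $\pi_x$ is $e^{-t(H_0+s)}e_{n-k}$.

Put $G_n=e^{-H_0}e_n$ and fix $z\notin\mathbb R$. Differentiating at $t=1$, and approximating $V$ by polynomials in (6), we find
$$C_n:=(H-z)G_n\in\mathscr F,\qquad\pi_x(C_n)=e^{-s}(H+s-z)G_{n-k}.\tag{12}$$

Let $\mathscr I$ be the closed span of the products $C_nT$ with $n\ge0$ and $T\in\mathscr F$. It is a closed right ideal containing each $C_n$. We claim that $\mathscr I=\mathscr F$.

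Every proper closed left ideal of a C\*-algebra lies in the left kernel of a pure state [D, Theorem 2.9.5]. If $\mathscr I\ne\mathscr F$, apply this to $\mathscr I^*$. By Step 1 there are $x$ and $\xi\neq0$ with $\pi_x(C_n)^*\xi=0$ for all $n$. By (12),
$$\xi\perp(H+s-z)G_m\mathscr H\qquad\text{for all }m\ge0.$$
The space $G_m\mathscr H$ is a core for $H_0|_{\mathfrak h_m}$, and $V$ is bounded on $\mathfrak h_m$. By the hypothesis of essential self-adjointness, the algebraic sum of these spaces is a core for $H$. Since $z$ is not real, $\xi=0$. This contradiction proves the claim.

For $f(\lambda)=(\lambda-z)^{-1}$ and $T=C_nT'$ we have $f(H)T=G_nT'$, and (11) follows from (12). Since $\mathscr I=\mathscr F$, (11) holds for this $f$ and all $T$. The functions $f$ for which (11) holds form a closed subalgebra of $C_0(\mathbb R)$. By Stone–Weierstrass, it is all of $C_0(\mathbb R)$.

**Step 3. For $f\in C_0(\mathbb R)$, $n\ge0$ and $x\in\Sigma$,**
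$$f(H)e_n\in\mathscr F\qquad\text{and}\qquad\pi_x(f(H)e_n)=f(H+x)e_{n-1}.\tag{13}$$

The operator $R_n=(H_0-z)^{-1}e_n$ is a continuous function of $G_n$ vanishing at $0$, so $R_n\in\mathscr F$. Also $VR_n=\lim_jX_je_nR_n\in\mathscr F$. From $(H-z)R_n=e_n+VR_n$ and Step 2 we get
$$(H-z)^{-1}e_n=R_n-(H-z)^{-1}VR_n\in\mathscr F.$$
The functions $g(\lambda)(\lambda-z)^{-1}$ with $g\in C_0(\mathbb R)$ are dense in $C_0(\mathbb R)$. So Step 2 gives the first part of (13).

For $T\in\mathscr F$, (11) and (4) give
$$\pi_x(f(H)e_n)\,\pi_x(T)=f(H+x)\,\pi_x(e_nT)=f(H+x)e_{n-1}\,\pi_x(T).$$
The second part of (13) follows because $\pi_x(\mathscr F)\supset\mathscr K$.

**Step 4. Conclusion.**

The operator $f(H)$ is compact if and only if $|f(H)|_\infty=0$ and every $f(H)e_n$ is compact. The first condition says that $f$ vanishes on $\sigma_\infty(H)$. By Theorem B(i) and (13), the second says that $f(H+x)=0$ for all $x\in\Sigma$, that is, $f$ vanishes on $\Sigma+\sigma(H)$.

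On the other hand, $f(H)$ is compact exactly when $f$ vanishes on $\sigma_{\rm ess}(H)$. This proves the formula for $\sigma_{\rm ess}(H)$.

If $\sigma_\infty(H)=\emptyset$, then $f(H)=\lim_nf(H)e_{\le n}\in\mathscr F$ for all $f\in C_0(\mathbb R)$. The converse follows from Lemma 2(b). ∎

**Remark.** The term $\sigma_\infty(H)$ cannot be omitted. For bosons take $h=1$ and $V=-a^*(u)a(u)$ with $\|u\|=1$. Then $0\in\sigma_{\rm ess}(H)$, whereas $\sigma_{\rm ess}(h)+\sigma(H)=\{1,2,\dots\}$.

## References

[B] D. Buchholz, *The resolvent algebra of non-relativistic Bose fields: observables, dynamics and states*, arXiv:1709.08107.

[BHV] B. Bekka, P. de la Harpe, A. Valette, *Kazhdan's Property (T)*, Cambridge University Press, 2008.

[BO] N. Brown, N. Ozawa, *C\*-Algebras and Finite-Dimensional Approximations*, American Mathematical Society, 2008.

[C] J. W. Calkin, *Two-sided ideals and congruences in the ring of bounded operators in Hilbert space*, Ann. of Math. 42 (1941), 839–873.

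[D] J. Dixmier, *C\*-Algebras*, North-Holland, 1977.

[DM] T. N. Dam, J. S. Møller, *Spin-Boson type models analysed using symmetries*, arXiv:1803.05812.

[G] V. Georgescu, *On the spectral analysis of quantum field Hamiltonians*, J. Funct. Anal. 245 (2007), 89–143. Numbering follows arXiv:math-ph/0604072.

[GI] V. Georgescu, A. Iftimovici, *On the structure of the C\*-algebra generated by the field operators and spectral analysis of the operators affiliated to it*, arXiv:1902.10026.

[GP] C. Gérard, A. Panati, *Spectral and scattering theory for some abstract QFT Hamiltonians*, arXiv:0806.4597.

[KL] J. Kaad, M. Lesch, *A local global principle for regular operators in Hilbert C\*-modules*, J. Funct. Anal. 262 (2012), 4540–4569.

[W] S. Wassermann, *C\*-algebras associated with groups with Kazhdan's property T*, Ann. of Math. 134 (1991), 423–431.
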